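\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\lap}{\triangle}
\newcommand{\ep}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\tG}{\tilde G}
\newcommand{\tf}{\tilde f}

\begin{document}

\title[The qc Obata theorem without integrability]{The Obata first eigenvalue theorem on a seven dimensional quaternionic contact manifold without the integrability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lichnerowicz estimate and the Obata theorem for the sub-Laplacian on closed seven dimensional quaternionic contact manifolds that need not satisfy Duchemin's integrability condition. Under a Lichnerowicz-type bound and the non-negativity of the $P$-function, the least possible eigenvalue is attained only on the standard 3-Sasakian sphere. We also obtain an eigenvalue pinching theorem under bounds on the curvature and torsion, with no assumption on volume or diameter.
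\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The qc Obata theorem for general structures in dimension seven}

In dimension seven the quaternionic contact (qc) distributions form an open set of rank four distributions. The Biquard connection exists only for the \emph{integrable} ones, which satisfy twelve additional differential equations found by Duchemin \cite{D}. The Lichnerowicz estimate of Ivanov, Petkov and Vassilev \cite{IPV2} and the Obata theorem of Mohamed and Vassilev \cite{MV} both assume integrability. The purpose of this paper is to remove that assumption.

Every seven dimensional qc manifold carries a canonical connection $\nabla$, recalled in Section \ref{ss:qc}. Its torsion determines a function $S$, a symmetric trace-free tensor $T^0$ and one-forms $\tau_{st}$ on the horizontal space $(H,g)$. The structure is integrable exactly when $\tau=0$. In that case $\nabla$ is the Biquard connection, and $S$ and $T^0$ are the usual normalized qc-scalar curvature and torsion tensor. Put
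\[
\LL=2Sg+\frac{10}{3}T^0,\qquad \Theta=\sum_{s,t=1}^3\tau_{st}\otimes\tau_{st}\ \geq 0 .
\]
Let $\lambda_1$ be the first positive eigenvalue of the sub-Laplacian $\lap f=-\nabla^2f(e_\alpha,e_\alpha)$. We define the $P$-form by the formula of \cite{IPV2},
\begin{equation}\label{e:P}
P_f(Y)=\nabla^3f(Y,e_\alpha,e_\alpha)+\nabla^3f(I_tY,e_\alpha,I_te_\alpha)-4S\,df(Y)+4T^0(Y,\nabla f).
\end{equation}
The $P$-function of $f$ is called non-negative if $-\int_MP_f(\nabla f)\Vol_\eta\ge0$.

\begin{thrm}\label{t:main}
Let $(M,\eta)$ be a closed qc manifold of dimension seven, integrable or not. Suppose that for some constant $c<2/3$
\begin{equation}\label{e:Lich}
\LL(Y,Y)+c\,\Theta(Y,Y)\ge4g(Y,Y),\qquad Y\in H,
\end{equation}
and that some eigenfunction for $\lambda_1$ has non-negative $P$-function. Then $\lambda_1\ge4$, and $\lambda_1=4$ if and only if $(M,\eta)$ is qc-equivalent to the standard $3$-Sasakian sphere.
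\end{thrm}

For integrable structures the estimate is \cite[Theorem 1.1]{IPV2} and the case of equality is the main theorem of \cite{MV}. In higher dimensions there is no integrability condition, and the corresponding results are in \cite{IPV1,IPV3}.

Condition \eqref{e:Lich} becomes weaker as $c$ grows. For $c=0$ it is the inequality assumed in \cite{MV}. For $c=1/3$ it reads $\Ric+6T^0\ge12g$, by \eqref{e:Ric} below. The number $2/3$ is the coefficient of $\Theta$ in the Bochner formula \eqref{e:Boch}. The estimate $\lambda_1\ge4$ also holds for $c=2/3$, but we have not determined the case of equality at that endpoint. The hypothesis on the $P$-function is retained throughout.

Theorem \ref{t:main} does not reduce to \cite{MV}. Equality in the Bochner formula gives only $\tau_{st}(\nabla f)=0$, which accounts for five of the twelve components of $\tau$. The other seven enter the prolongation of the Hessian equation together with their derivatives. The main work is the next theorem, in which $h$ is the natural Riemannian extension of $g$.

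\begin{thrm}\label{t:hess}
Let $(M,\eta)$ be a qc manifold of dimension seven, integrable or not, for which $h$ is complete. Suppose that a smooth function $f\not\equiv0$ satisfies on $H$
\begin{equation}\label{e:sys}
\nabla^2f=-fg-df(\xi_s)\,\omega_s,\qquad \tau_{st}(\nabla f)=0,\qquad \LL(\nabla f,\cdot)=4\,df .
\end{equation}
Then $(M,\eta)$ is integrable and qc-equivalent to the standard $3$-Sasakian sphere.
\end{thrm}

As in Obata's Riemannian argument \cite{O}, we follow the gradient lines of $f$ to the critical set, which here is three dimensional. We show that the relevant torsion components vanish there, and we propagate this back by ordinary differential equations. We use the frame $\nabla f$, $I_s\nabla f$, as in \cite{MV}. The identity $dS(\nabla f)=0$ and the integrable case of \eqref{e:y} also appear in that paper, but we use none of its results.

The method gives a stability statement as well. To our knowledge it is new also for integrable structures.

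\begin{thrm}\label{t:pinch}
Fix $c<2/3$. Let $(M_j,\eta_j)$ be closed qc manifolds of dimension seven whose torsion and curvature satisfy $|\nabla^kT|+|\nabla^kR|\le\Lambda_k$ for all $k\ge0$, with $\Lambda_k$ independent of $j$. Suppose that there are positive numbers $\varepsilon_j\to0$ and first eigenfunctions $f_j$ with
\[
\LL+c\,\Theta\ge(4-\varepsilon_j)g,\qquad \lambda_1\le4+\varepsilon_j,\qquad
\int_{M_j}P_{f_j}(\nabla f_j)\Vol_\eta\le\varepsilon_j\int_{M_j}|\nabla f_j|^2\Vol_\eta .
\]
Then for large $j$ there are diffeomorphisms $S^7\to M_j$ under which the qc structures converge smoothly to the standard one.
\end{thrm}

\subsection{The Riemannian and CR cases}
The models for Theorem \ref{t:main} are the theorems of Lichnerowicz \cite{Li} and Obata \cite{O}. Riemannian pinching theorems for $\lambda_1$ under sectional curvature bounds are due to Croke \cite{Cr} and Ilias \cite{Il}. In CR geometry the eigenvalue estimate goes back to Greenleaf \cite{Gr}. Chiu \cite{Chi} treated dimension three assuming a non-negative Paneitz operator, and Li and Wang \cite{LW} studied the case of equality. Baudoin and Kim \cite{BK} proved a Lichnerowicz--Obata theorem for sub-Riemannian manifolds with transverse symmetries.

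\subsection{Conventions}
\begin{enumerate}
\item[a)] Manifolds are connected. A qc-equivalence is a diffeomorphism preserving $H$ and $g$.
\item[b)] $Y,Z,W,U$ are horizontal vectors and $\{e_\alpha\}$ is an orthonormal frame of $H$. Latin indices run over $1,2,3$, repeated indices are summed, and $\ep_{ijk}$ is the alternating symbol.
\item[c)] Latin indices are tensor indices for the vertical bundle, and all derivatives of indexed quantities are covariant. Thus $I_s$, $\omega_s$ and $\ep_{ijk}$ are parallel.
\item[d)] Horizontal vectors are identified with one-forms, and an endomorphism $A$ of $H$ with $g(A\cdot,\cdot)$. For one-forms we put $(\beta\wedge\beta')(Y,Z)=\beta(Y)\beta'(Z)-\beta(Z)\beta'(Y)$ and $d_H\beta(Y,Z)=(\nabla_Y\beta)(Z)-(\nabla_Z\beta)(Y)$.
\end{enumerate}

\section{Proof of the main Theorem}

\subsection{Quaternionic contact structures and the canonical connection}\label{ss:qc}

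A qc structure on a seven dimensional manifold is a distribution $H$ with a metric $g$ such that, locally, $H$ is the kernel of $\eta=(\eta_1,\eta_2,\eta_3)$ and
\[
d\eta_s|_H=2\omega_s,\qquad \omega_s=g(I_s\cdot,\cdot),\qquad I_sI_t=-\delta_{st}+\ep_{stu}I_u .
\]
The triple $\eta$ is determined up to an $SO(3)$-valued function. The skew endomorphisms of $H$ split as $\mathbb Q\oplus\Lambda^-$, where $\mathbb Q$ is spanned by the $I_s$ and $\Lambda^-$ commutes with $\mathbb Q$. Every symmetric trace-free endomorphism $B$ is uniquely of the form $I_sb_s$ with $b_s\in\Lambda^-$, and it satisfies $I_sBI_s=B$.

Given a complement $V$ of $H$, let $\xi_s\in V$ be dual to $\eta_s$ and let $h=g+\sum\eta_s^2$. We use the following result of Duchemin \cite[Section 2]{D}; see also \cite{Co}. We normalize the derivatives $\nabla_{\xi_s}\xi_t$ by Biquard's convention \cite{Biq}, which differs from the one in \cite{D}.

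\begin{prop}
There are a unique complement $V$ and a unique connection $\nabla$ preserving $H$, $V$, $h$ and the identification $\xi_s\mapsto I_s$, whose torsion has the form
\[
T(Y,Z)=2\omega_s(Y,Z)\xi_s,\qquad T(\xi_s,Y)=T_sY+\tau_{st}(Y)\xi_t,
\]
where the $T_s$ are symmetric endomorphisms of $H$ and
\begin{equation}\label{e:tau}
\tau_{st}=\tau_{ts},\qquad \tau_{ss}=0,\qquad \tau_{st}(I_tY)=0 .
\end{equation}
The structure is integrable if and only if $\tau=0$, and then $\nabla$ is the Biquard connection.
\end{prop}

Explicitly, $2\tau_{st}(Y)=d\eta_t(\xi_s,Y)+d\eta_s(\xi_t,Y)$. Every tensor in the twelve dimensional space \eqref{e:tau} occurs. Indeed, let $Q_{st}$ be linear functions on $\mathbb R^4$ whose differentials satisfy \eqref{e:tau}. Then $2(\omega_s+Q_{st}\omega_t)=d\beta_s$ for some one-forms $\beta_s$. The forms $dz_s+\beta_s$ define a qc distribution near the origin of $\mathbb R^4\times\mathbb R^3$, and $\tau=dQ$ at the origin.

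The Riemannian measure $\Vol_\eta$ of $h$ is parallel and $\tau_{ss}=0$. Hence the divergence of a horizontal field is $\Div Y=g(\nabla_{e_\alpha}Y,e_\alpha)$, and integration by parts holds as usual.

We define $T^0$, $S$ and a trace-free matrix $\sigma$ by
\[
T^0=T_sI_s,\qquad h(T(\xi_s,\xi_t),\xi_k)=-\ep_{stu}(S\delta_{uk}+\sigma_{uk}).
\]
For the curvature $R=[\nabla,\nabla]-\nabla_{[\,,\,]}$ we put
\[
\rho_s(Y,Z)=\tfrac14R(Y,Z,e_\alpha,I_se_\alpha),\qquad R_i=R(e_\alpha,I_ie_\alpha)|_H,\qquad \Ric(Y,Z)=R(e_\alpha,Y,Z,e_\alpha).
\]
Then $[R(Y,Z),I_s]=2\ep_{lst}\rho_l(Y,Z)I_t$, and therefore $R(Y,Z)\xi_s=2\ep_{lst}\rho_l(Y,Z)\xi_t$. Writing $\mathfrak S$ for the cyclic sum, the first Bianchi identity for arbitrary vectors is
\begin{equation}\label{e:Bi}
\mathfrak S\,R(A_1,A_2)A_3=\mathfrak S\,\big[T(T(A_1,A_2),A_3)+(\nabla_{A_1}T)(A_2,A_3)\big].
\end{equation}

\begin{lemma}\label{l:str}
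The matrices $\sigma_{lu}$ and $\rho_l(e_\alpha,I_ue_\alpha)$ are symmetric. There are $n_s,\mu_{st}\in\Lambda^-$, with $\mu_{st}=\mu_{ts}$ and $\mu_{ss}=0$, such that
\begin{gather}
T^0=I_sn_s,\qquad T_s=I_tm_{st},\qquad m_{st}=\mu_{st}-\tfrac12\ep_{stu}n_u,\label{e:T}\\
d_H\tau_{st}=-(\ep_{usk}\sigma_{kt}+\ep_{utk}\sigma_{ks})\omega_u-4\mu_{st},\label{e:dtau}\\
\rho_l=-S\omega_l+\tfrac12\sigma_{lu}\omega_u+n_l+\tfrac14\ep_{lst}\,\tau_{su}\wedge\tau_{ut}.\label{e:rho}
\end{gather}
Moreover, with $\RR=6Sg+2T^0+\Theta$,
\begin{equation}\label{e:Ric}
R_i=4\rho_i+8n_i,\qquad I_iR_i=2\RR+8T^0,\qquad \Ric=6Sg+4T^0+\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Write $T_s=\kappa_s\mathrm{id}+I_tm_{st}$ with $m_{st}\in\Lambda^-$. The $\xi_t$-component of \eqref{e:Bi} on $(Y,Z,\xi_s)$ is
\begin{equation}\label{e:B1}
2\ep_{lst}\rho_l+d_H\tau_{st}=-2\ep_{usk}(S\delta_{kt}+\sigma_{kt})\omega_u+4\kappa_s\omega_t-4m_{st}+\tau_{su}\wedge\tau_{ut}.
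\end{equation}
Let $\rho'_s=\frac14\ep_{slu}\rho_l(e_\alpha,I_ue_\alpha)$ and $\sigma'_s=\ep_{slu}\sigma_{lu}$. Take the coefficient of $\omega_u$ in \eqref{e:B1} and contract over $(s,t)$, $(t,u)$ and $(s,u)$ in turn. The terms containing $\tau$ drop out by \eqref{e:tau}, leaving
\[
0=2\sigma'+4\kappa,\qquad -2\rho'=-2\sigma'+12\kappa,\qquad 2\rho'=4\kappa .
\]
So $\kappa=\sigma'=\rho'=0$. Contracting \eqref{e:B1} over $(s,t)$ now gives $m_{ss}=0$, and \eqref{e:T} follows. In particular $T^0$ is symmetric and trace-free, and $I_sT_s=-T^0$. The symmetric and skew parts of \eqref{e:B1} in $(s,t)$ are \eqref{e:dtau} and \eqref{e:rho}.

Expanding $\tau_{ut}(I_tI_sZ)=0$ gives
\begin{equation}\label{e:tau2}
\ep_{tsl}\,\tau_{ut}(I_lZ)=\tau_{us}(Z).
\end{equation}
Together with \eqref{e:rho} this yields $-2\rho_l(Y,I_lZ)=\RR(Y,Z)$.

On horizontal vectors, \eqref{e:Bi} gives $\mathfrak S\,R(Y,Z)W=2\,\mathfrak S\,\omega_s(Y,Z)T_sW$. The usual proof of the pair symmetry of a curvature tensor then shows that
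\begin{multline*}
\tfrac12\big[R(Y,Z,W,U)-R(W,U,Y,Z)\big]=\omega_s(Z,W)T_s(Y,U)-\omega_s(Y,W)T_s(Z,U)\\
-\omega_s(Z,U)T_s(Y,W)+\omega_s(Y,U)T_s(Z,W).
\end{multline*}
Put $(Y,Z)=(e_\alpha,I_ie_\alpha)$. The skew part of $I_sI_iT_s=-2T_i+I_iT^0$ is $-n_i$, so we obtain $R_i=4\rho_i+8n_i$. The formula for $I_iR_i$ follows.

The same substitution in the horizontal Bianchi identity gives $R_iW+2R(I_ie_\alpha,W)e_\alpha=-4T^0I_iW$. Apply $I_i$ and sum over $i$. Commuting $I_i$ past $R$ gives $I_iR(I_ie_\alpha,W)e_\alpha=(2\RR-3\Ric)W$. Hence $\Ric=\RR+2T^0$.
\end{proof}

\subsection{The Bochner formula}

For a smooth function $f$ let $X=\nabla f$ be its horizontal gradient. Put
\[
X_i=I_iX,\quad r=|X|,\quad f_s=df(\xi_s),\quad F=(f_1,f_2,f_3),\quad f_{st}=\nabla^2f(\xi_s,\xi_t).
\]
Define horizontal vectors $G_s$ and $A_s$ by $g(G_s,Y)=\nabla^2f(Y,\xi_s)$ and $A_s=\nabla_{\xi_s}X$. The second order Ricci identities give
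\begin{equation}\label{e:R2}
\nabla_YX=BY-\tfrac14(\lap f)Y-f_sI_sY,\qquad G_s=A_s+T_sX+f_t\tau_{st},
\end{equation}
where $B$ is symmetric and trace-free. The third order Ricci identity gives $2\nabla^2X(e_\alpha,I_ie_\alpha)=R_iX-8A_i$. Substituting \eqref{e:R2}, we find
\begin{equation}\label{e:star}
2(\nabla_{e_\alpha}B)I_ie_\alpha-\tfrac12I_i\nabla\lap f+12G_i+2I_iI_sG_s=R_iX+8T_iX+8f_t\tau_{it}.
\end{equation}
Apply $I_i$ and sum. By \eqref{e:tau} and \eqref{e:Ric},
\begin{equation}\label{e:divB}
(\nabla_{e_\alpha}B)e_\alpha+\tfrac34\nabla\lap f+3I_sG_s=\RR X .
\end{equation}
In this notation \eqref{e:P} reads $P_f=-\nabla\lap f+4I_sG_s-4SX+4T^0X$. Use this to eliminate $I_sG_s$ from \eqref{e:divB}, pair with $X$ and integrate. On a closed manifold the result is
\begin{equation}\label{e:Boch}
\int_M(\lap f)^2\Vol_\eta=\int_M\Big[\tfrac23|B|^2-\tfrac12P_f(X)+\LL(X,X)+\tfrac23\Theta(X,X)\Big]\Vol_\eta .
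\end{equation}
For $\tau=0$ this is the identity of \cite[Section 4]{IPV2}.

\subsection{Some basic identities}

From here until Section \ref{ss:proofs} we assume the hypotheses of Theorem \ref{t:hess}. Completeness is not used in Lemmas \ref{l:basic} and \ref{l:Sigma}. Put $q=f+f_sI_s$ and $\bar q=f-f_sI_s$. Then \eqref{e:sys} says
\begin{equation}\label{e:sys2}
\nabla_YX=-qY,\qquad \tau_{st}(X)=0,\qquad T^0X=-\tfrac35(S-2)X .
\end{equation}
In particular $B=0$, $\lap f=4f$, $\nabla_YX_i=-I_iqY$ and $\nabla(r^2)=-2\bar qX$. If $\beta$ is a horizontal one-form with $\beta(X)=0$, possibly carrying Latin indices, then
\begin{equation}\label{e:dbeta}
d_H\beta(X,X_u)=X\big(\beta(X_u)\big)+\beta([I_u,q]X)=X\big(\beta(X_u)\big)+2\ep_{uab}f_a\beta(X_b).
\end{equation}

The following quantities will all turn out to vanish:
\begin{gather*}
C_{ijk}=\tau_{ij}(X_k),\qquad K_{ij}=C_{ijk}f_k,\qquad E_{ij}=\tfrac23T^0(X_i,X_j)+\tfrac25(S-2)r^2\delta_{ij},\\
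N_{ij}=g(T_iX,X_j),\qquad \tG_i=G_i+X_i,\qquad v_{ij}=g(\tG_i,X_j),\qquad \tf_{si}=f_{si}+f\delta_{si}+\ep_{sai}f_a .
\end{gather*}
By \eqref{e:tau} and \eqref{e:tau2}, $C$ is totally symmetric and trace-free. Also $\tr E=\frac85(S-2)r^2$.

\begin{lemma}\label{l:basic}
The vectors $T_iX$, $G_i$ and $A_i$ are orthogonal to $X$, and
\begin{gather}
4\mu_{st}(X,X_u)=-XC_{stu}-2\ep_{uab}f_aC_{stb}-r^2(\ep_{usk}\sigma_{kt}+\ep_{utk}\sigma_{ks}),\label{e:mu}\\
n_i(X,X_j)=-\tfrac34E_{ij}+\tfrac35(S-2)r^2\delta_{ij},\qquad I_i\tG_i=\tfrac85(S-2)X,\label{e:n}\\
N=-\tfrac38E+\tfrac34r^2\sigma+\tfrac12K,\qquad v=-E+\tfrac23r^2\sigma+K,\label{e:Nv}\\
g(A_i,X_j)=(v-N-K)_{ij}-r^2\delta_{ij},\label{e:A}\\
d_H\tG_i=2\ep_{lji}f_j(\rho_l+2\omega_l)-2\tf_{si}\,\omega_s .\label{e:dG}
\end{gather}
In particular $N$, $v$ and $\rho_i(X,X_j)$ are symmetric matrices.
\end{lemma}

\begin{proof}
Formula \eqref{e:mu} follows from \eqref{e:dtau} and \eqref{e:dbeta}. The first part of \eqref{e:n} follows from $-2n_i=I_iT^0+T^0I_i$ and \eqref{e:sys2}, and the second from \eqref{e:divB}. By \eqref{e:T},
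\[
g(T_sX,X)=-m_{st}(X,X_t),\qquad N_{sj}=-\ep_{tju}\,m_{st}(X,X_u).
\]
Inserting \eqref{e:mu} and \eqref{e:n} gives $g(T_sX,X)=0$ and the formula for $N$.

Since $\tau_{st}(X)=0$, equation \eqref{e:rho} gives
\[
\rho_i(X,X_j)=-\big(2+\tfrac25(S-2)\big)r^2\delta_{ij}+\tfrac12r^2\sigma_{ij}-\tfrac34E_{ij}.
\]
Equation \eqref{e:star} now reads
\[
12G_i=-\big(4+\tfrac{16}5(S-2)\big)X_i+(4\rho_i+8n_i)X+8T_iX+8f_t\tau_{it}.
\]
Pairing with $X$ gives $G_i\perp X$. Pairing with $X_j$ gives
\[
12v=(2r^2\sigma-3E)-6E+8N+8K,
\]
which is the formula for $v$. The statements about $A_i$ follow from \eqref{e:R2}.

Finally, the Ricci identity for the section $f_j\xi_j$ of $V$ is $d_HG_i=2\ep_{lji}f_j\rho_l-2f_{si}\omega_s$, while $d_HX_i=-2(f\omega_i+\ep_{ias}f_a\omega_s)$. Their sum is \eqref{e:dG}.
\end{proof}

\subsection{The critical set}

Let $\Sigma=\{X=0,\ f>0\}$ and $M'=\{X\neq0\}$.

\begin{lemma}\label{l:Sigma}
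The set $\Sigma$ is a three dimensional submanifold with $T\Sigma=V$. On $\Sigma$, the tensors $S-2$, $T_s$, $\sigma$, $\tau$, $\nabla\tau$, $G_s$, $A_s$ and $\tf$ vanish. Near each point of $\Sigma$, the tensors $C$, $K$, $E$ and $v$ are $O(r^3)$.
\end{lemma}

\begin{proof}
Let $p\in\Sigma$. The map $Y\mapsto\nabla_YX=-qY$ is invertible on $H_p$. Hence $\Sigma$ is a submanifold of dimension three, $r$ is comparable near $p$ to the distance from $\Sigma$, and every unit vector of $H_p$ is a limit of values of $X/r$.

Passing to these limits in \eqref{e:sys2} gives $\tau=0$ and $T^0=-\frac35(S-2)\mathrm{id}$ at $p$. Since $T^0$ is trace-free, $S=2$ there. The orthogonality relations of Lemma \ref{l:basic} give in the same way $T_s=0$ and $G_s=A_s=0$. In particular $T\Sigma=V$, and the vertical derivatives of $\tau$ vanish at $p$.

Differentiate $\tau_{st}(X)=0$ twice along a curve with initial velocity $Y\in H_p$. This gives $(\nabla_Y\tau_{st})(qY)=0$. Therefore $\nabla_Y\tau_{st}=\Gamma_{st}qY$ for some skew endomorphisms $\Gamma_{st}$, and $I_t\Gamma_{st}=0$ by \eqref{e:tau}. The last equation forces the $\Lambda^-$-part of $\Gamma_{st}$ to vanish, and it shows that $\Gamma_{st}=\gamma_{stu}I_u$ with $\gamma$ totally symmetric. Since $\mu=0$ at $p$, equation \eqref{e:dtau} becomes
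\[
2(f\gamma_{stw}+\ep_{uaw}f_a\gamma_{stu})=-(\ep_{wsk}\sigma_{kt}+\ep_{wtk}\sigma_{ks}).
\]
Contracting with $\gamma_{stw}$ gives $2f|\gamma|^2=0$. So $\gamma=0$, and then $\sigma=0$.

Thus $\tau=O(r^2)$, while $S-2$, $T_s$ and $\sigma$ are $O(r)$. The $O(r^3)$ bounds follow from the definitions and \eqref{e:Nv}. Consequently $\tG_i=r^{-2}v_{ij}X_j=O(r^2)$, so $d_H\tG_i=0$ at $p$. Also $\rho_l=-2\omega_l$ at $p$ by \eqref{e:rho}. Now \eqref{e:dG} gives $\tf=0$.
\end{proof}

\begin{lemma}\label{l:flow}
Every integral curve of $X$ in $M'$ exists for all time and converges to a point of $\Sigma$ as time tends to $+\infty$. The set $M'$ is dense, and
\begin{equation}\label{e:vF}
vF=0,\qquad \tf_{si}f_i=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{e:X}
Xf=r^2,\qquad X(r^2)=-2fr^2,\qquad Xf_s=g(G_s,X)=0 .
\end{equation}
Along an integral curve in $M'$, the sum $f^2+r^2$ is therefore a constant $\varrho^2$ with $\varrho>0$. After a shift of time, $f=\varrho\tanh\varrho t$ and $r=\varrho/\cosh\varrho t$. The curve has finite length, so completeness gives the first claim.

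Let $\Psi=f^2+r^2+|F|^2$. Then
\[
\nabla\Psi=2f_i\tG_i,\qquad d\Psi(\xi_s)=2\tf_{si}f_i .
\]
By Lemma \ref{l:Sigma}, $\Psi$ is locally constant on $\Sigma$, so $\Psi(\Sigma)$ is countable. By \eqref{e:X}, $\Psi$ is constant along the integral curves of $X$. Hence $\Psi(M')\subset\Psi(\Sigma)$, and $\Psi$ is locally constant on $M'$. In the interior of $M\setminus M'$ we have $q=0$ by \eqref{e:sys2}, so $\Psi=0$ there.

Thus $d\Psi=0$ on a dense set, and $\Psi$ is constant. This proves \eqref{e:vF}. The constant is positive because $f\not\equiv0$, so $M\setminus M'$ has empty interior.
\end{proof}

\subsection{The qc-scalar curvature is constant}

\begin{lemma}
We have $S=2$. In particular $T^0X=0$, and $E$ and $v$ are trace-free.
\end{lemma}

\begin{proof}
We evaluate \eqref{e:dG} on $(X,X_i)$ and on $(e_\alpha,I_ie_\alpha)$, and sum over $i$. In both cases the first term on the right drops out, by the symmetries in Lemmas \ref{l:str} and \ref{l:basic}.

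In the first case, \eqref{e:dbeta} gives $X(\tr v)=-2r^2\tf_{ii}$, where $\tr v=-\frac85(S-2)r^2$. In the second case we get $-2\Div(I_i\tG_i)=-8\tf_{ii}$, where $I_i\tG_i=\frac85(S-2)X$. On $M'$ these two equations read
\[
\tf_{ii}=\tfrac45\big(XS-2f(S-2)\big),\qquad \tf_{ii}=\tfrac25\big(XS-4f(S-2)\big).
\]
Hence $XS=0$. Since $S=2$ on $\Sigma$, Lemma \ref{l:flow} finishes the proof.
\end{proof}

\subsection{Vanishing of the torsion $T^0$}

Write $\mathbf F=f_sI_s$ and $X_F=\mathbf FX=f_sX_s$.

\begin{lemma}\label{l:KF}
We have $KF=EF=0$.
\end{lemma}

\begin{proof}
The vertical derivatives of $r^2$ vanish, because $A_s\perp X$. The Ricci identity for the function $r^2$ therefore gives $\nabla_{\xi_s}(\bar qX)+T_s\bar qX=0$, that is,
\begin{equation}\label{e:r2}
f_sX-f_{si}X_i+\bar qA_s+T_s\bar qX=0 .
\end{equation}
Pair with $X$ and use \eqref{e:A}. The result is $(v-2N-K)F=0$. Put $y=KF$. Combining this equation with $vF=0$ and \eqref{e:Nv} yields
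\begin{equation}\label{e:y}
r^2\sigma F=-\tfrac54y,\qquad EF=\tfrac16y .
\end{equation}

Next pair \eqref{e:r2} with $X_F$. We use $qX_F=fX_F-|F|^2X$, formula \eqref{e:A}, and $f_{si}f_i=-ff_s$, which follows from \eqref{e:vF}. This gives
\[
g(T_sX_F,X_F)=f\big((v-K)F\big)_s=-fy_s .
\]
We compute the left side in a second way. From $\mathbf FI_u\mathbf F=|F|^2I_u-2f_u\mathbf F$ and $g(T_sX,X)=0$ we get $g(T_sX_F,X_F)=-2f_um_{su}(X,X_F)$. By \eqref{e:mu}, \eqref{e:n} and $Xf_s=0$, this is the $s$-th component of
\[
\tfrac12Xy-F\times\big(\tfrac12r^2\sigma F+\tfrac34EF\big)=\tfrac12Xy+\tfrac12F\times y .
\]
Therefore $Xy=-2fy-F\times y$. By \eqref{e:X}, $|y|/r^2$ is constant along the integral curves of $X$. It tends to zero at $\Sigma$ by Lemma \ref{l:Sigma}. So $y=0$, and $EF=0$ by \eqref{e:y}.
\end{proof}

\begin{lemma}\label{l:T0}
The tensors $K$, $\tG_i$, $T^0$, $\sigma$, $T_iX$ and $\tf$ vanish, and $A_i=-X_i$.
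\end{lemma}

\begin{proof}
For a two-form $\beta$ put
\[
\beta[i]=\beta(X_F,X_i)-\ep_{aik}f_a\,\beta(X,X_k).
\]
We have $\beta(X_a,X_i)=\pm\ep_{aik}\beta(X,X_k)$, with the plus sign on $\mathbb Q$ and the minus sign on $\Lambda^-$. So $\beta[i]=0$ on $\mathbb Q$, and $\beta[i]=-2\ep_{aik}f_a\beta(X,X_k)$ on $\Lambda^-$. By \eqref{e:rho} and \eqref{e:dG},
\begin{equation}\label{e:dG2}
d_H\tG_i\equiv2\ep_{lji}f_jn_l+f_j\,\tau_{ju}\wedge\tau_{ui}\pmod{\mathbb Q}.
\end{equation}
We apply $[i]$ to both sides and sum over $i$.

On the left, $v$ is symmetric and trace-free with $vF=0$. Hence $\ep_{aik}f_a\,d_H\tG_i(X,X_k)=0$ by \eqref{e:dbeta}. Since $g(\tG_i,X_i)=0$ and $g(\tG_i,X_F)=0$,
\[
d_H\tG_i(X_F,X_i)=g(\tG_i,\nabla_{X_i}X_F-\nabla_{X_F}X_i)
=(v_{si}-r^2\delta_{si})v_{is}+f\,g(\tG_i,[I_i,\mathbf F]X)=|v|^2 .
\]

On the right, the term with $n_l$ gives a linear combination of $|F|^2\tr E$ and $E_{ij}f_if_j$, both of which vanish. Since $\tau_{st}(X)=0$, the last term gives
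\[
f_j\big[\tau_{ju}(X_F)\tau_{ui}(X_i)-\tau_{ju}(X_i)\tau_{ui}(X_F)\big]=-|K|^2 .
\]
Thus $|v|^2+|K|^2=0$. It follows that $\tG_i=0$ and $f_j\tau_{ju}=0$.

Now \eqref{e:dG2} gives $\ep_{lji}f_jn_l=0$. Where $F\ne0$, this says that the columns of $E$ are parallel to $F$. They are also orthogonal to $F$, by Lemma \ref{l:KF}. The set $\{F\neq0\}$ is dense, because $G_i=-X_i\ne0$ on $M'$. Hence $E=0$, that is, $T^0=0$. Then \eqref{e:Nv} gives $\sigma=0$ and $N=0$, \eqref{e:A} gives $A_i=-X_i$, and \eqref{e:dG} gives $\tf=0$.
\end{proof}

\subsection{Integrability}

\begin{lemma}\label{l:int}
We have $\tau=0$.
\end{lemma}

\begin{proof}
It suffices to show that $C=0$. For a totally symmetric $3$-tensor $\Phi$, let $J\Phi$ be the symmetrization of $\ep_{uab}f_a\Phi_{stb}$. Then $\langle J\Phi,\Phi\rangle=0$. The tensor $\ep_{uab}f_aC_{stb}$ is already totally symmetric, since its contraction with $\ep_{tju}$ is $K_{sj}=0$. By \eqref{e:mu}, the tensor $\mu_{st}(X,X_u)=-\frac14(XC+2JC)_{stu}$ is therefore totally symmetric and trace-free.

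Put $D_{sij}=g(T_sX_i,X_j)$. We have $T_s=I_u\mu_{su}$ and
\[
I_iI_uI_j=-\ep_{iuj}-\delta_{iu}I_j+\delta_{ij}I_u-\delta_{uj}I_i,
\]
so $D_{sij}=-2\mu_{si}(X,X_j)$. Thus $D$ is totally symmetric and
\begin{equation}\label{e:ode1}
XC=2D-2JC .
\end{equation}

By Lemma \ref{l:T0},
\[
\nabla^2X(\xi_s,Y)=-(f_s+f_{si}I_i)Y=I_sqY=\nabla_YA_s=\nabla^2X(Y,\xi_s).
\]
The Ricci identity then gives
\[
R(\xi_s,Y)X=\nabla_{T(\xi_s,Y)}X=-qT_sY-\tau_{st}(Y)X_t .
\]
Differentiating $T_sX=0$ gives $(\nabla_{X_i}T_s)X=T_sqX_i$. Since $T(\xi_s,X)=0$, the horizontal part of \eqref{e:Bi} on $(\xi_s,X,X_i)$ is
\[
R(\xi_s,X)X_i+qT_sX_i+C_{sti}X_t=2r^2T(\xi_i,\xi_s)_H-(\nabla_XT_s)X_i+T_sqX_i .
\]
Pair with $X_j$ and symmetrize in $s,i,j$. The first term on each side is skew in two indices and drops out. For the other terms we use that, modulo $X$,
\[
qX_i\equiv fX_i-\ep_{iab}f_aX_b,\qquad \bar qX_i\equiv I_iqX\equiv fX_i+\ep_{iab}f_aX_b .
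\]
We obtain
\[
(fD+JD)+r^2C=-(XD+2fD+2JD)+(fD-JD),
\]
that is,
\begin{equation}\label{e:ode2}
XD=-2fD-4JD-r^2C .
\end{equation}

On $M'$ let $e=r^{-4}\big(r^2|C|^2+2|D|^2\big)$. Equations \eqref{e:X}, \eqref{e:ode1} and \eqref{e:ode2} give
\[
Xe=2fr^{-2}|C|^2 .
\]
Along an integral curve of $X$ we eventually have $f>0$, and from then on $e$ is non-decreasing. By Lemma \ref{l:Sigma}, $C$ and $D$ are $O(r^3)$ near the limit point, so $e\to0$. Hence $C$ and $D$ vanish for large time. The system \eqref{e:ode1}--\eqref{e:ode2} is linear, so they vanish along the whole curve.
\end{proof}

\subsection{Proof of Theorems \ref{t:hess} and \ref{t:main}}\label{ss:proofs}

Under the hypotheses of Theorem \ref{t:hess} we have shown that the structure is integrable, with $T^0=0$ and $S=2$. Such a qc-Einstein structure of constant scalar curvature is locally $3$-Sasakian \cite[Theorem 1.3]{IMV}. In particular $h$ is Einstein with Einstein constant $6$, and $M$ is compact by Myers' theorem. By \cite[Corollary 1.2]{IPV2}, a compact seven dimensional qc-Einstein manifold with $S=2$ has $4$ as an eigenvalue of $\lap$ if and only if it is the standard $3$-Sasakian sphere. Since $\lap f=4f$, Theorem \ref{t:hess} follows.

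For Theorem \ref{t:main}, let $f$ be the given eigenfunction. By \eqref{e:Boch},
\begin{equation}\label{e:def}
(\lambda_1-4)\int_Mr^2\Vol_\eta=\int_M\Big[\tfrac23|B|^2-\tfrac12P_f(X)+(\LL+c\,\Theta-4g)(X,X)+\big(\tfrac23-c\big)\Theta(X,X)\Big]\Vol_\eta .
\end{equation}
For $c\le2/3$ each of the four terms has non-negative integral, so $\lambda_1\ge4$.

Suppose $c<2/3$ and $\lambda_1=4$. Then $B=0$ and $\tau_{st}(X)=0$, and $X$ lies in the kernel of the non-negative form $\LL+c\,\Theta-4g$. These equations are \eqref{e:sys}, so Theorem \ref{t:hess} applies. Conversely, the standard sphere has $\lambda_1=4$ by the corollary just quoted. \qed

\section{Proof of the pinching theorem}

We prove Theorem \ref{t:pinch}. It is enough to prove the conclusion along a subsequence of any given subsequence, and we pass to subsequences freely. By \eqref{e:def}, $\lambda_1(M_j)\to4$. The same identity shows that the non-negative functions
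\[
w_j=|B|^2+\big(\LL+c\,\Theta-(4-\varepsilon_j)g\big)(X,X)+\Theta(X,X),
\]
formed from $f_j$, satisfy $\int w_j\le\delta_j\int f_j^2$ for some positive $\delta_j\to0$. Put $u_j=f_j^2+w_j/\delta_j$.

The Levi-Civita connection of $h_j$ differs from $\nabla$ by a tensor linear in $T$. Hence the Riemannian curvature and the tensors defining the qc structure have uniformly bounded derivatives of every order. So there is an $a\in(0,1)$ such that, for any points $x_j\in M_j$, the maps $\exp_{x_j}$ are local diffeomorphisms on the balls of radius $4a$, and the pulled back structures subconverge smoothly to a qc structure. Below, $\Lambda$ denotes various constants independent of $j$.

\subsection{Choice of base points}
Let $\mathsf M_Ru(p)$ be the mean of $u$ over the Riemannian ball $B(p,R)$. By Fubini's theorem and the Bishop--Gromov inequality,
\[
\int_{M_j}\mathsf M_{a/2}(f_j^2)\ge\Lambda^{-1}\int_{M_j}f_j^2,\qquad \int_{M_j}\mathsf M_ku_j\le\Lambda e^{\Lambda k}\int_{M_j}f_j^2\quad(k\in\mathbb N).
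\]
For a fixed large $L$ there is therefore a point $p_j$ at which $\sum_ke^{-Lk}\mathsf M_ku_j<\Lambda\,\mathsf M_{a/2}(f_j^2)$. Normalize $f_j$ so that $\mathsf M_{a/2}(f_j^2)(p_j)=1$. Then $\mathsf M_au_j(x_j)$ is bounded whenever $x_j$ stays at bounded distance from $p_j$.

Suppose that a point of $B(x_j,a)$ has $m$ preimages under $\exp_{x_j}$ in the ball of radius $a$. Lifting paths shows that every point of $B(x_j,a)$ has at least $m$ preimages in the ball of radius $3a$. Hence $m\Vol B(x_j,a)\le\Lambda$, and $u_j\circ\exp_{x_j}$ is bounded in $L^1$ on the ball of radius $a$.

The subelliptic estimates \cite{Ho} hold uniformly for the converging structures. Thus $f_j\circ\exp_{x_j}$ subconverges smoothly on compact subsets of that ball. The limit satisfies $\lap f=4f$ and $w=0$, and the limit structure satisfies \eqref{e:Lich}. So $f$ solves \eqref{e:sys}. We call such an $f$ a \emph{local limit}. For $x_j=p_j$ it does not vanish identically.

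\subsection{Non-collapsing}
A point in the domain of a local limit corresponds to a sequence in $M_j$ at bounded distance from $p_j$. We may take a new local limit centered at that sequence, and the values of $f$, $r$ and $|F|$ at the point are unchanged. In this way we can follow each of the two curves below in finitely many steps of length at most $a/2$.

By \eqref{e:sys2}, a non-zero local limit has a point with $X\neq0$. Starting there, follow $X/r$. By \eqref{e:X}, $f'=r$ and $r'=-f$, so within length $\pi$ we reach a point of $\Sigma$. If $F\ne0$ there, follow $f_s\xi_s/|F|$. By Lemma \ref{l:Sigma} this field is tangent to $\Sigma$, and along it $f'=|F|$ and $|F|'=-f$. Within length $\pi/2$ we reach a point where $df=0$ and $f>0$. By \eqref{e:sys} and Lemma \ref{l:Sigma}, the full Hessian at this point is $-fh$, which is non-degenerate.

It follows that there are critical points $x_j$ of $f_j$, at bounded distance from $p_j$, such that the origin is the only critical point of $f_j\circ\exp_{x_j}$ in a ball of fixed radius. A short geodesic loop at $x_j$ would give a second critical point in that ball. Hence the injectivity radius at $x_j$ is bounded from below.

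\subsection{Proof of Theorem \ref{t:pinch}}
By the Cheeger--Gromov compactness theorem in the form of \cite{Ha}, the pointed manifolds $(M_j,h_j,x_j)$ subconverge smoothly to a complete manifold. By the bounds above, the qc structures and the functions $f_j$ subconverge with them. The limit function is a non-zero solution of \eqref{e:sys}. By Theorem \ref{t:hess}, the limit is the standard sphere. Since it is compact, the embeddings that realize the convergence are diffeomorphisms onto $M_j$ for large $j$. \qed

\end{document}
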